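\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{{\partial\Omega}}

\title{Sharp lower bounds for Robin--Neumann gaps\\ without star-shapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Rudnick, Wigman and Yesha proved that the gaps between Robin and Neumann eigenvalues stay away from zero on smooth star-shaped planar domains. We prove this for every bounded $C^{1,\alpha}$ domain, in every dimension and for every $\alpha>0$. At high energy the bound depends only on the circumradius. It is uniform in the Robin parameter, up to the Dirichlet problem, and its constant is optimal for the ball. The main step is an almost positivity property of the boundary density in the Rellich--Pohozaev identity, which we obtain from a Hardy inequality in a layer slightly thicker than one wavelength. We also give a bound without remainder for convex domains, and extend the known upper bound to $C^{1,1}$ domains.

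\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with outward unit normal $\nu$. For $\sigma\ge0$, the Robin problem
\begin{equation}\label{robin}
\begin{cases}
-\Delta u=\lambda u & \text{in }\Omega,\\
\partial_\nu u+\sigma u=0 & \text{on }\bd
\end{cases}
\end{equation}
describes a membrane whose edge is elastically supported. If $\bd$ is Lipschitz, its eigenvalues, repeated according to multiplicity, form a sequence
\[
0\le\lambda_0(\sigma)<\lambda_1(\sigma)\le\lambda_2(\sigma)\le\cdots\nearrow+\infty .
\]
The case $\sigma=0$ is the Neumann problem. As $\sigma\to\infty$, $\lambda_n(\sigma)$ increases to the corresponding Dirichlet eigenvalue, which we denote by $\lambda_n(\infty)$.

Rudnick, Wigman and Yesha \cite{RWY} studied the \emph{Robin--Neumann gaps}
\[
d_n(\sigma):=\lambda_n(\sigma)-\lambda_n(0).
\]
For smooth planar domains they showed that the gaps have mean value $2\sigma|\bd|/|\Omega|$ and are $O(n^{1/3})$. They also proved that $\inf_n d_n(\sigma)>0$, under the additional assumption that $\Omega$ is star-shaped. This assumption gives a sign to the tangential term in Rellich's identity.

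Since $\lambda_n'(\sigma)$ is the integral over $\bd$ of the square of a normalized eigenfunction, a lower bound for the gaps is a question of boundary observability. For Dirichlet eigenfunctions the tangential term vanishes, and Rellich's identity applies to all Euclidean domains \cite{Rellich,HT}. For Neumann and Robin eigenfunctions on a general $C^\infty$ domain, a lower bound with an unspecified constant can be deduced from the propagation of singularities, see \cite{BLR} and the impedance estimate in \cite{BSW}. That method relies on generalized billiard trajectories, and hence on the curvature of the boundary. The impedance estimates of \cite{Spence} hold on Lipschitz domains, but lose a power of the frequency.

Our main result needs neither star-shapedness nor curvature, and it identifies the best constant. Throughout the paper, $R$ denotes the radius of the smallest closed ball containing $\Omega$.

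\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a bounded domain of class $C^{1,\alpha}$, $0<\alpha\le1$. There exist $c,C>0$, depending only on $\Omega$ and $\alpha$, such that for all $n\ge1$ and all $\sigma\in(0,\infty]$
\begin{equation}\label{gap}
\sqrt{\lambda_n(\sigma)}-\sqrt{\lambda_n(0)}\ \ge\
\max\Big\{c,\ \frac{1-C\lambda_n(0)^{-\alpha/12}}{R}\Big\}\,
\arctan\frac{\sigma}{\sqrt{\lambda_n(\sigma)}} .
\end{equation}
Moreover, for every fixed $\sigma\in(0,\infty)$,
\begin{equation}\label{fixed}
\inf_{n\ge0}d_n(\sigma)>0,\qquad \liminf_{n\to\infty}d_n(\sigma)\ge\frac{2\sigma}{R}.
\end{equation}
\end{theorem}

The choice $\sigma=\infty$ compares the Dirichlet and Neumann frequencies:
\[
\liminf_{n\to\infty}\Big(\sqrt{\lambda_n(\infty)}-\sqrt{\lambda_n(0)}\Big)\ge\frac{\pi}{2R}.
\]
We deduce Theorem \ref{main} from an estimate for individual eigenfunctions.

\begin{theorem}\label{lower}
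Let $\Omega$ be as in Theorem \ref{main}. There exists $C>0$ such that for every $\sigma\in[0,\infty)$ and every solution $u$ of \eqref{robin} with $\lambda>0$,
\begin{equation}\label{obs}
\int_\bd\Big(|u|^2+\frac{|\partial_\nu u|^2}{\lambda}\Big)dS\ \ge\ \frac2R\big(1-C\lambda^{-\alpha/12}\big)\int_\Omega |u|^2dx .
\end{equation}
\end{theorem}

For the ball, neither the constant $1/R$ in \eqref{gap} nor the constant $2/R$ in \eqref{obs} can be increased. For convex $C^2$ domains, \eqref{gap} holds with $C=0$ (Theorem \ref{convex}).

The upper bound in \cite{RWY} rests on trace estimates for smooth boundaries, due to Tataru \cite{Tataru} and to Barnett, Hassell and Tacy \cite{BHT}. Our last result shows that bounded curvature suffices.

\begin{theorem}\label{upper}
Let $\Omega\subset\R^d$ be a bounded domain of class $C^{1,1}$. There exists $C>0$ such that for every $\sigma\in[0,\infty)$ and every solution $u$ of \eqref{robin},
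\[
\int_\bd |u|^2dS\le C(1+\lambda)^{1/3}\int_\Omega |u|^2dx .
\]
Consequently $d_n(\sigma)\le C\sigma\,(1+\lambda_n(\sigma))^{1/3}$ for all $n$ and $\sigma$.
\end{theorem}

Theorems \ref{main} and \ref{lower} do not cover corners or general Lipschitz boundaries. We do not claim that the exponent $\alpha/12$ is optimal, nor that \eqref{fixed} is optimal for a fixed $\sigma$.

Section \ref{sec:layer} describes the boundary layer and contains a one-dimensional inequality. In Section \ref{sec:int} we prove the almost positivity estimate, from which Theorems \ref{main} and \ref{lower} are derived in Section \ref{sec:main}. Section \ref{sec:ex} treats convex domains and the optimality of the constants. Theorem \ref{upper} is proved in Section \ref{sec:upper}.

\section{The boundary layer}\label{sec:layer}

We put
\[
\delta(x):=\operatorname{dist}(x,\bd),\qquad \omega_h:=\{x\in\Omega:\delta(x)<h\}.
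\]
The letters $c,C$ denote positive constants which depend only on $\Omega$, $\alpha$ and an exponent $q$, later fixed in terms of $\alpha$. They never depend on $\sigma$ or on the eigenfunction.

Let $\Omega$ be of class $C^{1,\alpha}$. At each $y\in\bd$ we use orthonormal coordinates $(x',x_d)$ centred at $y$, with last basis vector $e_d=-\nu(y)$. In a neighborhood of $y$ of fixed size, $\Omega$ is then given by $x_d>g(x')$, where $g(0)=0$ and $|\nabla g(x')|\le C|x'|^\alpha$.

\begin{lemma}\label{cover}
For every sufficiently small $L>0$ there are finitely many points $y_i\in\bd$ and Lipschitz functions $\psi_i:\bd\to[0,1]$, supported in $\overline{B(y_i,L/4)}$ and with $\sum_i\psi_i=1$, with the following properties. In the coordinates at $y_i$, with graph function $g_i$, put
\[
s_i:=x_d-g_i(x'),\quad U_i:=\{|x'|<L,\ 0<s_i<L\},\quad \phi_i(x'):=\psi_i(x',g_i(x')).
\]
Then:
\begin{enumerate}[i)]
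\item on $U_i$ we have $|\nabla s_i-e_d|\le CL^\alpha$, $|\nabla\phi_i|\le C/L$ and $s_i/2\le\delta\le s_i$;
\item each point belongs to at most $C$ of the sets $\overline{U_i}$;
\item $\sum_i\phi_i\mathbf 1_{U_i}\ge1/2$ on $\omega_{cL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{y_i\}$ be a maximal $L/8$-separated subset of $\bd$, and let $\chi_i(x)=(1-4|x-y_i|/L)_+$. By separation, the balls $B(y_i,3L)$ have bounded overlap, which gives ii). By maximality, $\sum_j\chi_j\ge1/2$ on $\bd$. Hence $\psi_i:=\chi_i/\sum_j\chi_j$ has Lipschitz constant at most $C/L$. Property i) follows, because $|\nabla g_i|\le CL^\alpha\le1$ for $|x'|\le3L$.

Let $x\in\omega_{cL}$ with $c$ small, and let $y$ be a nearest boundary point. If $\psi_i(y)>0$, then $x\in U_i$, and the distance from $(x',g_i(x'))$ to $y$ is at most $s_i(x)+\delta(x)\le3\delta(x)$. Thus $\phi_i(x')\ge\psi_i(y)-C\delta(x)/L$. There are boundedly many such $i$, and summing over them gives iii).
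\end{proof}

The next lemma is a consequence of the classical weighted Hardy inequality. The weight is a power because exponential weights would leave no positive term on the right-hand side.

\begin{lemma}\label{hardy}
Let $q\ge2$, $a,L>0$ and $\tau(s)=1+s/a$. For every real $v\in C^1([0,L])$,
\[
\int_0^L\Big(2\tau^{-q}v'^2-\frac qa\,\tau^{-q-1}vv'\Big)ds
\ \ge\ \frac{c}{a^2}\int_0^L\tau^{-q-2}v^2ds-\frac Ca\,v(0)^2,
\]
where $c,C$ depend only on $q$.
\end{lemma}

\begin{proof}
Put $w=v-v(0)$, $D=\int_0^L\tau^{-q}w'^2$ and $W=\int_0^L\tau^{-q-2}w^2$. We integrate by parts and drop the nonpositive term at $s=L$:
\[
W\le\frac{2a}{q+1}\int_0^L\tau^{-q-1}ww'\le\frac{2a}{q+1}\sqrt{WD}.
\]
Hence $\sqrt W\le\frac{2a}{q+1}\sqrt D$. Since $\int_0^L\tau^{-q-2}\le a/(q+1)$, the left-hand side in the statement is at least
\[
2D-\frac{2q}{q+1}D-\frac{q\,|v(0)|}{\sqrt{a(q+1)}}\sqrt D
\ \ge\ \frac{D}{q+1}-\frac{q^2}{4a}v(0)^2 .
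\]
It remains to note that $\int_0^L\tau^{-q-2}v^2\le\frac{2a}{q+1}v(0)^2+\frac{8a^2}{(q+1)^2}D$.
\end{proof}

\section{Boundary integrals of eigenfunctions}\label{sec:int}

From now on $u$ is a solution of \eqref{robin} with $\lambda=k^2$, $k\ge 0$, and $\int_\Omega u^2=1$. We may assume that $u$ is real. Since $\Omega$ is of class $C^{1,\alpha}$, we have $u\in C^\infty(\Omega)\cap C^1(\overline\Omega)$, by the boundary regularity for conormal problems \cite{Lieberman}. We write $\nabla_T$ for the tangential gradient and set
\[
m:=\int_\bd u^2,\qquad B:=\Big(1+\frac{\sigma^2}{k^2}\Big)m,\qquad T:=\int_\bd|\nabla_Tu|^2 ,
\]
where $B$ is used only for $k>0$. Thus $B$ is the left-hand side of \eqref{obs}. We also use the densities
\[
e:=|\nabla u|^2+k^2u^2\ \text{ on }\overline\Omega,\qquad
p:=(k^2+\sigma^2)u^2-|\nabla_Tu|^2\ \text{ on }\bd ,
\]
for which
\begin{equation}\label{totals}
\int_\bd p=k^2B-T,\qquad\int_\bd e=k^2B+T,\qquad\int_\Omega e\le2k^2 .
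\end{equation}

The first identity below is the Rellich--Pohozaev identity, see \cite{Rellich}.

\begin{lemma}
Let $Z$ be a Lipschitz vector field and $f$ a Lipschitz function on $\overline\Omega$. Then
\begin{multline}\label{rellich}
\int_\bd\Big(2\,\partial_\nu u\;Z\cdot\nabla u+(Z\cdot\nu)(k^2u^2-|\nabla u|^2)\Big)\\
=\int_\Omega\Big(2\,(DZ\,\nabla u)\cdot\nabla u+(\operatorname{div}Z)(k^2u^2-|\nabla u|^2)\Big)
\end{multline}
and
\begin{equation}\label{green}
\int_\Omega f\,(k^2u^2-|\nabla u|^2)=\int_\Omega u\,\nabla f\cdot\nabla u+\sigma\int_\bd fu^2 .
\end{equation}
\end{lemma}

\begin{proof}
The field $2(Z\cdot\nabla u)\nabla u+(k^2u^2-|\nabla u|^2)Z$ is continuous on $\overline\Omega$ and locally Lipschitz in $\Omega$. Its divergence is the integrand on the right of \eqref{rellich}, which is bounded. The divergence theorem gives \eqref{rellich}. Testing \eqref{robin} with $fu$ gives \eqref{green}.
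\end{proof}

At points where $Z=\nu$, the boundary integrand in \eqref{rellich} equals $p$. We place the origin at the centre of the smallest ball containing $\Omega$, and put $x_T=x-(x\cdot\nu)\nu$. The choices $Z=x$ and $f=1$ give
\begin{equation}\label{dilation}
2k^2+(d-2)\sigma m=\int_\bd(x\cdot\nu)\,p-\sigma\int_\bd x_T\cdot\nabla_T(u^2).
\end{equation}
If $p$ were nonnegative, we could replace $x\cdot\nu$ by $R$ here, whatever its sign. The rest of this section shows that $p$ is almost nonnegative in a weak sense.

\begin{lemma}\label{local}
Let $L$ be as in Lemma \ref{cover}, let $q\ge2$ and $1/k\le a\le L/2$. Put $t:=1+\delta/a$ and $\gamma:=L^\alpha+a/L$. Then for every $i$
\begin{equation}\label{loc}
\int_\bd\psi_ip\ \ge\ \frac c{a^3}\int_{U_i}\phi_i\,t^{-q-2}u^2
-C\int_\bd\psi_i\Big(\frac{u^2}{a^2}+L^\alpha e\Big)
-\frac{C\gamma}{a}\int_{U_i}t^{1-q}e .
\end{equation}
\end{lemma}

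\begin{proof}
We work in the coordinates at $y_i$ and omit the index $i$. With $\tau=1+s/a$, define for $0\le s\le L$
\[
\theta(s)=\tau(s)^{-q}-\tau(L)^{-q},\qquad\Theta(s)=\int_s^L\theta .
\]
Then
\begin{equation}\label{weights}
0\le\Theta\le a\tau^{1-q},\qquad ca\le\Theta(0)\le a,\qquad\tau(L)^{-q}\le\frac aL\,\tau^{1-q}.
\end{equation}
Let $Z=-\phi(x')\Theta(s)e_d$ in $U$ and $Z=0$ in $\Omega\setminus U$. This field is Lipschitz. On $\bd$ we have $Z=\Theta(0)\psi\,(\nu+O(L^\alpha))$. Hence the left-hand side of \eqref{rellich} is at most
\begin{equation}\label{lhs}
\Theta(0)\int_\bd\psi\,(p+CL^\alpha e).
\end{equation}
In $U$ we have $\operatorname{div}Z=\phi\theta$ and
\[
(DZ\,\nabla u)\cdot\nabla u=\phi\theta\,\partial_du\;\nabla s\cdot\nabla u-\Theta\,\partial_du\;\nabla\phi\cdot\nabla u .
\]
We apply \eqref{green} with $f=\phi\theta$ and discard its nonnegative boundary term. It follows that the right-hand side of \eqref{rellich} is at least
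\[
\int_U\phi\,(2\theta\,\partial_du+\theta'u)\,\nabla s\cdot\nabla u
+\int_U(\theta u-2\Theta\,\partial_du)\,\nabla\phi\cdot\nabla u .
\]
In the first integral we replace $\nabla s$ by $e_d$, and then $\theta$ by $\tau^{-q}$. The two resulting errors, and the whole second integral, are bounded by $C\gamma\int_U\tau^{1-q}e$. This follows from Lemma \ref{cover}\,i), from \eqref{weights}, and from $|u||\nabla u|\le e/k\le ae$. What remains is
\[
\int_U\phi\Big(2\tau^{-q}(\partial_du)^2-\frac qa\,\tau^{-q-1}u\,\partial_du\Big)
\ \ge\ \frac c{a^2}\int_U\phi\,\tau^{-q-2}u^2-\frac Ca\int_\bd\psi u^2 ,
\]
where we used Lemma \ref{hardy} on each vertical segment. We compare with \eqref{lhs} and divide by $\Theta(0)$. Since $t\le\tau\le2t$ on $U$, we obtain \eqref{loc}.
\end{proof}

The positive term in \eqref{loc} prevents $u$ from concentrating in the layer. This in turn makes the last term of \eqref{loc} small, provided that $q$ is large. We fix
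\begin{equation}\label{param}
\varepsilon:=\frac\alpha{12},\qquad q:=\frac3\varepsilon-2,\qquad L:=k^{-1/2},\qquad a:=k^{\varepsilon-1}.
\end{equation}
For large $k$ these values are admissible in Lemma \ref{local}, and
\[
L^\alpha=k^{-6\varepsilon},\qquad\gamma\le2k^{-5\varepsilon},\qquad\frac{q-1}{q+2}=1-\varepsilon .
\]

\begin{theorem}\label{positivity}
There exists $k_0$, independent of $\sigma$, with the following property. If $k\ge k_0$ and $B\le2/R$, then $T\le Ck^2$, and for all numbers $b_i\in[0,2R]$
\begin{equation}\label{pos}
\sum_ib_i\int_\bd\psi_i\,p\ \ge\ -Ck^{2-2\varepsilon}.
\end{equation}
\end{theorem}

\begin{proof}
Let $X:=\int_\Omega t^{-q-2}u^2$. The function $f=t^{1-q}$ satisfies $|\nabla f|\le qkf$. Hence \eqref{green} gives
\[
\int_\Omega f|\nabla u|^2\le k^2\int_\Omega fu^2+qk\int_\Omega f|u||\nabla u| .
\]
By Young's and H\"older's inequalities and $\int_\Omega u^2=1$,
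\begin{equation}\label{cacc}
\int_\Omega t^{1-q}e\le Ck^2\int_\Omega t^{1-q}u^2\le Ck^2X^{1-\varepsilon}.
\end{equation}
Outside $\omega_{cL}$ we have $t^{-q-2}\le C(a/L)^{q+2}\le Ck^{-15}$. Thus Lemma \ref{cover}\,iii) yields
\[
X\le2\sum_i\int_{U_i}\phi_i\,t^{-q-2}u^2+Ck^{-15}.
\]
We now sum \eqref{loc} over $i$. By \eqref{totals}, \eqref{cacc} and the bounded overlap,
\[
k^2B-T\ \ge\ \frac c{a^3}\big(X-Ck^{-15}\big)-\frac{Cm}{a^2}-CL^\alpha(k^2B+T)-\frac{C\gamma k^2}{a}X^{1-\varepsilon}.
\]
Here $m\le B\le2/R$ and $a^{-1}\le k$, and $CL^\alpha\le1/2$ for large $k$. Therefore
\begin{equation}\label{boot}
a^3T+X\le C\big(a^3k^2+\gamma a^2k^2X^{1-\varepsilon}\big)
\le C\big(k^{3\varepsilon-1}+k^{-3\varepsilon}X^{1-\varepsilon}\big).
\end{equation}
By Young's inequality, $Ck^{-3\varepsilon}X^{1-\varepsilon}\le X/2+C'k^{-3}$. So \eqref{boot} implies $X\le Ck^{3\varepsilon-1}$ and $T\le Ck^2$.

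In particular $X^{1-\varepsilon}\le Ck^{4\varepsilon-1}$. The sum over $i$ of the terms subtracted in \eqref{loc} is therefore at most
\[
C\big(k^{2-2\varepsilon}+k^{2-6\varepsilon}+k^{-5\varepsilon}\,k^{1-\varepsilon}\,k^2\,k^{4\varepsilon-1}\big)\le Ck^{2-2\varepsilon}.
\]
To obtain \eqref{pos}, multiply \eqref{loc} by $b_i$, drop the positive term and sum.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{lower}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{lower}]
We keep the parameters \eqref{param}, so that $\lambda^{-\alpha/12}=k^{-2\varepsilon}$. By enlarging $C$ we may assume that $k\ge k_0$. We may also assume that $B\le2/R$, since otherwise \eqref{obs} holds. Then Theorem \ref{positivity} applies, and
\begin{equation}\label{small}
\int_\bd|p|\le Ck^2,\qquad\sigma m\le\frac{kB}2\le Ck,\qquad\sigma\sqrt m\le k\sqrt B\le Ck .
\end{equation}
We estimate the two integrals in \eqref{dilation}.

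For the first one, take $b_i=R-y_i\cdot\nu(y_i)\in[0,2R]$. Since $\nu$ is H\"older continuous, $|\sum_ib_i\psi_i-(R-x\cdot\nu)|\le CL^\alpha$ on $\bd$. By \eqref{pos} and \eqref{small},
\[
\int_\bd(R-x\cdot\nu)\,p\ge-Ck^{2-2\varepsilon}.
\]
Together with \eqref{totals}, this gives
\begin{equation}\label{first}
\int_\bd(x\cdot\nu)\,p\le Rk^2B+Ck^{2-2\varepsilon}.
\end{equation}

For the second one we use the coordinates at $y_i$. Let $\tilde u(x')=u(x',g_i(x'))$. Let $\xi(x')$ consist of the first $d-1$ components of the vector $x_T$, multiplied by $\sqrt{1+|\nabla g_i|^2}$. As $x_T$ is tangent to $\bd$,
\[
\int_\bd\psi_i\,x_T\cdot\nabla_T(u^2)\,dS=\int\phi_i\;\xi\cdot\nabla(\tilde u^2)\,dx' .
\]
On the support of $\phi_i$ we have $\xi=\xi(0)+O(L^\alpha)$. We integrate by parts in the term containing the constant vector $\xi(0)$, and sum over $i$. With \eqref{small} and $T\le Ck^2$ we get
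\begin{equation}\label{second}
\sigma\Big|\int_\bd x_T\cdot\nabla_T(u^2)\Big|
\le C\sigma\Big(\frac mL+L^\alpha\sqrt{mT}\Big)\le C\big(k^{3/2}+k^{2-6\varepsilon}\big).
\end{equation}
Inserting \eqref{first} and \eqref{second} in \eqref{dilation} gives $2k^2\le Rk^2B+Ck^{2-2\varepsilon}$, which is \eqref{obs}.
\end{proof}

The forms $\int_\Omega|\nabla u|^2+\sigma\int_\bd u^2$ on $H^1(\Omega)$ are a holomorphic family in the sense of \cite[Ch.~VII, \S4]{Kato}. Hence $\lambda_n$ is continuous and piecewise analytic on compact subintervals of $[0,\infty)$, and its one-sided derivatives satisfy
\begin{equation}\label{FH}
\lambda_n'(\sigma)=\int_\bd u^2
\end{equation}
for some normalized eigenfunction $u$ associated with $\lambda_n(\sigma)$. This number is strictly positive. Otherwise $u$ would have zero Cauchy data, and its extension by zero would be a compactly supported, real analytic solution of the Helmholtz equation on $\R^d$.

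\begin{proof}[Proof of Theorem \ref{main}]
Fix $n\ge1$. Put $k(\sigma)=\sqrt{\lambda_n(\sigma)}$ and $\beta_n=(1-C\lambda_n(0)^{-\alpha/12})/R$, with $C$ from Theorem \ref{lower}. Suppose first that $\beta_n>0$. Since $k$ is increasing, \eqref{FH} and \eqref{obs} give
\begin{equation}\label{ode}
2kk'\ge\frac{2\beta_nk^2}{k^2+\sigma^2}.
\end{equation}
Consequently
\[
k'\ge\beta_n\,\frac{k-\sigma k'}{k^2+\sigma^2}=\beta_n\,\frac{d}{d\sigma}\arctan\frac\sigma k .
\]
Integration gives $k(\sigma)-k(0)\ge\beta_n\arctan(\sigma/k(\sigma))$ for finite $\sigma$, and the case $\sigma=\infty$ follows in the limit. If $\beta_n\le0$, this inequality is trivial.

For all but finitely many $n$ we have $\beta_n\ge1/(2R)$. For each remaining $n$, consider the quotient
\[
\frac{k(\sigma)-k(0)}{\arctan(\sigma/k(\sigma))}.
\]
It is continuous and positive on $(0,\infty]$, and it tends to $\lambda_n'(0+)/2>0$ as $\sigma\to0$. It is thus bounded below by a positive constant. This proves \eqref{gap}.

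Finally, for fixed $\sigma$ and large $n$, integration of \eqref{ode} gives
\[
d_n(\sigma)\ge\frac{2\beta_n\sigma}{1+\sigma^2/\lambda_n(0)} .
\]
The right-hand side tends to $2\sigma/R$. As every $d_n(\sigma)$ is positive, \eqref{fixed} follows.
\end{proof}

\section{Examples: convex domains, intervals and balls}\label{sec:ex}

\subsection{Convex domains}

For convex domains no remainder is needed.

\begin{theorem}\label{convex}
Let $\Omega$ be a bounded convex domain of class $C^2$. Then for all $n\ge0$ and $\sigma\in(0,\infty]$
\begin{equation}\label{cvx}
\sqrt{\lambda_n(\sigma)}-\sqrt{\lambda_n(0)}\ge\frac1R\arctan\frac{\sigma}{\sqrt{\lambda_n(\sigma)}} .
\end{equation}
In particular, $\sqrt{\lambda_n(\infty)}\ge\sqrt{\lambda_n(0)}+\pi/(2R)$ for every $n$.
\end{theorem}

\begin{proof}
The centre of the smallest ball containing $\Omega$ lies in $\overline\Omega$, so $0\le x\cdot\nu\le R$. Let $H\ge0$ be the sum of the principal curvatures. Then $\operatorname{div}_Tx_T=d-1-H\,x\cdot\nu$. After an integration by parts on $\bd$, identity \eqref{dilation} becomes
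\begin{equation}\label{exact}
2k^2=\int_\bd(x\cdot\nu)\,(p-\sigma Hu^2)+\sigma m .
\end{equation}
Hence $2k^2\le(R(k^2+\sigma^2)+\sigma)\,m$. For $k=\sqrt{\lambda_n(\sigma)}$ and $\sigma>0$, formula \eqref{FH} reads $m=2kk'$. Therefore
\[
\frac d{d\sigma}\Big(Rk-\arctan\frac\sigma k\Big)=\frac{\big(R(k^2+\sigma^2)+\sigma\big)k'-k}{k^2+\sigma^2}\ge0 .
\]
As $\sigma\to0$ we have $\sigma/k\to0$. This also holds for $n=0$, because $\lambda_0'(0)>0$. Integration proves \eqref{cvx}.
\end{proof}

\subsection{Intervals and balls}

For the interval $(-R,R)$, the number $k=\sqrt{\lambda_n(\sigma)}$ solves $Rk-\arctan(\sigma/k)=n\pi/2$. So in one dimension \eqref{cvx} is an equality for all $n$ and $\sigma$.

Now let $\Omega$ be a ball of radius $R$ in $\R^d$, and let $u$ be a nonconstant radial Neumann eigenfunction. Then $p=k^2u^2$, and \eqref{exact} gives $m=2/R$. There are infinitely many such $u$, so the constant $2/R$ in \eqref{obs} is optimal.

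The radial Robin branch starting at the eigenvalue $k^2$ of $u$ has slope $2/R$ at $\sigma=0$. If $n$ is the least index with $\lambda_n(0)=k^2$, then $\lambda_n'(0+)\le2/R$. Hence the ratio of the two sides of \eqref{cvx} tends to $1$ as $\sigma\to0$, for infinitely many $n$. Thus the constant $1/R$ in \eqref{gap} and \eqref{cvx} is optimal as well.

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

Since $\Omega$ is of class $C^{1,1}$, there is $h>0$ such that $\delta\in C^{1,1}(\overline{\omega_h})$, with $\nabla\delta=-\nu$ on $\bd$. We first use the tubular field $Z=\frac12\nabla(h-\delta)_+^2$, which Provenzano and Stubbe \cite{PS} applied to harmonic functions. It is Lipschitz and equals $h\nu$ on $\bd$. Hence \eqref{rellich} and \eqref{totals} give
\begin{equation}\label{pressure}
\int_\bd p\le Ck^2 .
\end{equation}

Next we take a much thinner layer. For $0<a\le h$ let
\[
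\theta(s)=\Big(1-\frac sa\Big)_+^2,\qquad\Theta(s)=\frac a3\Big(1-\frac sa\Big)_+^3,\qquad Z=-\Theta(\delta)\nabla\delta .
\]
Then $Z=\frac a3\nu$ on $\bd$, and $DZ=\theta(\delta)\,\nabla\delta\otimes\nabla\delta+O(a)$ in $\Omega$. From \eqref{rellich}, and from \eqref{green} with $f=\theta(\delta)$, we obtain
\[
\frac a3\int_\bd p\ \ge\ 2\int_\Omega\theta(\delta)(\nabla\delta\cdot\nabla u)^2+\sigma m
+\frac12\int_\Omega\theta'(\delta)\,\nabla\delta\cdot\nabla(u^2)-Cak^2 .
\]
The first two terms on the right are nonnegative. An integration by parts shows that the third one equals
\[
\frac ma-\frac12\int_{\omega_a}\big(\theta''(\delta)+\theta'(\delta)\Delta\delta\big)u^2\ \ge\ \frac ma-\frac C{a^2}.
\]
Together with \eqref{pressure}, this gives $m\le C(a^{-1}+a^2k^2)$. The choice $a=h(1+k^2)^{-1/3}$ yields $m\le C(1+\lambda)^{1/3}$. The bound for $d_n(\sigma)$ follows by integrating \eqref{FH}. \qed

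\end{document}
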